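# Sharp phonon peaks on a set of full dimension in the dynamic structure factor of the period-doubling lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the real-space renormalization group (RSRG) equations for the dynamic structure factor $S(q,\omega)$ of the period-doubling (PD) chain with two masses, and obtain a necessary and sufficient condition for a Bloch mode at $(q,\omega)$. Besides the known countable family of standing waves, the chain supports uncountably many travelling waves, which give true $\delta$ peaks in $S(q,\omega)$. For any two unequal masses, the wave vectors and the frequencies of these peaks form sets of zero Lebesgue measure and of Hausdorff dimension one. The peaks obey an arithmetic selection rule which does not involve the masses. At $q=2\pi/3$ they are dense in the spectrum, while at $q=2\pi/5$, and at almost every $q$, the response is purely singular continuous. The same proof shows that the spectrum of the PD tight-binding Hamiltonian has Hausdorff dimension one at every coupling, where the best previous lower bound was $0.347\ldots$

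PACS numbers: 71.23.Ft, 61.44.-n, 63.20.Dj

## I. Introduction

Since quasicrystals were discovered [1], chains generated by substitution rules have served as the simplest models of order without periodicity. Their spectra are typically Cantor sets of zero measure, and their eigenstates are usually described as critical. An inelastic scattering experiment, however, measures the dynamic structure factor at a given wave vector. In a harmonic crystal this quantity consists of sharp phonon lines, and it is natural to ask which lines survive in an aperiodic lattice. RSRG methods for evaluating it go back to Ashraff and Stinchcombe [2], but a computation at finite resolution cannot distinguish a $\delta$ peak from a narrow continuous structure.

The PD chain is a good place to answer this question. Its trace map was studied by Luck [3] and by Bellissard, Bovier and Ghez [4], who proved that the electronic spectrum has zero measure. Severin, Dulea and Riklund [5] and Chakrabarti, Karmakar and Moitra [6] found a countable family of periodic eigenstates. Ghosh and Karmakar [7] computed $S(q,\omega)$ by a branching RSRG scheme. They observed regularly spaced peaks at the frequencies of these states, and interpreted the dispersion curves as a superposition of those of lattices with periods $2^n$.

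More recently, Liu, Qu and Yao [8] proved that the electronic spectrum has Hausdorff dimension at least $\log\frac{1+\sqrt5}{2}/\log4=0.347\ldots$ Liu and Lv [9] obtained dimension one for the Thue–Morse chain, by treating its trace map as angle doubling with a small deviation. They stated the corresponding result for the PD chain as an expectation.

In this paper we show that the periodic states account for only a countable part of the sharp peaks of the PD chain. We give an exact criterion for the remaining peaks and prove that they occupy a set of dimension one, the largest possible. This also confirms the expectation of Ref. [9], in a stronger form, since the full dimension is already carried by travelling Bloch waves.

Like Ref. [9], we compare the trace map with angle doubling, but the mechanism is different. In the Thue–Morse case the deviation can be made to decay exponentially. In the PD case it is marginal, and its fate is decided at second order by the sum $\sum_n(-1)^n\cot 2^nq$.

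The model is set up in Section II, and Section III gives a closed series for $S(q,\omega)$. In Section IV we derive the criterion for Bloch modes. Section V contains the results on peaks and dimensions, together with a selection rule for the bond and mixed models. Section VI concludes.

## II. The model and its response function

Until the end of Section V we consider the on-site model, with unit spacing and unit spring constant. Let $\nu(j)$ be the exponent of the largest power of 2 dividing $j$. The mass $m_j$ is $m_A$ for even $\nu(j)$ and $m_B\ne m_A$ for odd $\nu(j)$. This is the sequence generated by $A\to AB$, $B\to AA$. With $z=\omega^2$, the equations of motion are

$$\epsilon_ju_j=u_{j+1}+u_{j-1},\qquad \epsilon_j=2-m_jz. \tag{1}$$

Let $K$ and $M$ be the force-constant and mass matrices of the chain clamped at the sites $0$ and $2^n$. Apart from an overall sign, we define the structure factor as in Ref. [7]:

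$$G_n(q,z)=2^{-n}\sum_{j,l=1}^{2^n-1}e^{-iq(j-l)}\big[(K-zM)^{-1}\big]_{jl},\qquad G=\lim_{n\to\infty}G_n,\qquad S(q,\omega)=\mathrm{Im}\,G(q,\omega^2+i0). \tag{2}$$

To take the limit we extend $\nu$, and hence the mass $m$, to the 2-adic integers $p\in\mathbb Z_2$. Functions in $L^2(\mathbb Z_2)$ are the mean-square limits of sequences with periods $2^n$. We write $\langle f\rangle$ for the mean and $(f,g)=\langle\bar fg\rangle$. Averaging over each residue class modulo $2^n$ is an orthogonal projection $E_n$. It commutes with translations, and $E_nf\to f$.

We call $q$ *dyadic* if $2^nq\in2\pi\mathbb Z$ for some $n$. The translation $p\to p+1$ is ergodic, and its eigenvalues are the numbers $e^{iq}$ with $q$ dyadic. Throughout,

$$Q_n=2^nq,\qquad X_n=2\cos Q_n,\qquad\text{so that}\qquad X_{n+1}=X_n^2-2,\quad \sin Q_{n+1}=X_n\sin Q_n. \tag{3}$$

If $q$ is not dyadic, then $|\sin Q_n|\ge1/2$ for infinitely many $n$. Otherwise (3) would make $|\sin Q_n|$ grow geometrically.

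Define

$$(K_qf)(p)=2f(p)-e^{iq}f(p+1)-e^{-iq}f(p-1),$$

and let $\Pi_n$ be multiplication by the indicator of the complement of $2^n\mathbb Z_2$. Then $G_n=(\Pi_n1,(\Pi_nK_q\Pi_n-zm)^{-1}\Pi_n1)$. For nonreal $z$ these inverses are uniformly bounded, and $\Pi_n\to1$ strongly. Hence

$$G(q,z)=\big(1,(K_q-zm)^{-1}1\big)=\int\frac{\sigma_q(dz')}{z'-z}, \tag{4}$$

where $\sigma_q$ is the spectral measure of $H_q=m^{-1/2}K_qm^{-1/2}$ in the vector $m^{-1/2}$. Thus $S=\pi\,d\sigma_q/dz$ as a distribution. By a *sharp peak* we mean an atom of $\sigma_q$.

A *Bloch mode* at $(q,z)$ is a nonzero $f\in L^2(\mathbb Z_2)$ with

$$K_qf=zmf. \tag{5}$$

For almost every $p$, the sequence $u_j=e^{iqj}f(p+j)$ is then a normal mode of the PD chain with masses $m(p+j)$. Its mean intensity is $\|f\|^2$, so it is extended. The weight of the peak at $z$ is $\sum|\langle f\rangle|^2$, summed over a basis of Bloch modes which is orthonormal with respect to the mass.

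Let $\Sigma$ be the spectrum, in the variable $z$, of the infinite chain. The spectrum of $H_q$ lies in $\Sigma$. Indeed, the dynamical matrix $H$ of the infinite chain satisfies $\|(H-z)u\|\ge\mathrm{dist}(z,\Sigma)\|u\|$. Applying this to long truncations of $e^{iqj}h(p+j)$ and averaging over $p$ gives the same inequality for $H_q$ and $h$.

We shall use one result from the literature. A Jacobi matrix with continuous, finitely valued, aperiodic coefficients over a minimal subshift satisfying Boshernitzan's condition has spectrum of zero Lebesgue measure [10], and primitive substitutions satisfy that condition [11]. Therefore $\Sigma$ has zero measure, and every $\sigma_q$ is singular.

## III. RSRG scheme and a closed series for $S(q,\omega)$

The scheme of Ref. [7] follows both sublattices at every step, and so produces $2^n$ branches after $n$ steps. For the on-site model one branch is enough.

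We have $G_n=\langle f\rangle$, where $f$ vanishes on $2^n\mathbb Z_2$ and elsewhere solves

$$\epsilon(p)f(p)-e^{iq}f(p+1)-e^{-iq}f(p-1)=1.$$

Here $\epsilon$ equals $x_0=2-m_Az$ for even $\nu(p)$ and $y_0=2-m_Bz$ for odd $\nu(p)$. Every odd site carries $x_0$. Eliminating these sites leaves, for even $p$,

$$[x_0\epsilon(p)-2]f(p)-e^{2iq}f(p+2)-e^{-2iq}f(p-2)=x_0+X_0.$$

This is again a PD problem with a uniform source. Its wave vector is $2q$, and its parameters follow the known trace map [3,4]

$$x_{n+1}=x_ny_n-2,\qquad y_{n+1}=x_n^2-2.$$

In terms of the contrast $d_n=y_n-x_n$, this map reads

$$d_{n+1}=-x_nd_n,\qquad x_{n+1}=x_n^2-2-d_{n+1},\qquad d_0=(m_A-m_B)z. \tag{6}$$

Let $G'_{n-1}$ denote the response of the renormalized chain to a unit source. The mean of $f$ on the even sites is $F=(x_0+X_0)G'_{n-1}$, and its mean on the odd sites is $(1+X_0F)/x_0$. Thus

$$G_n=\frac1{2x_0}+\frac{(x_0+X_0)^2}{2x_0}\,G'_{n-1}.$$

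Iterating, with $G_0=0$, we find

$$G(q,z)=\sum_{n=0}^\infty\frac1{2x_n}\prod_{k=0}^{n-1}\frac{(x_k+X_k)^2}{2x_k}. \tag{7}$$

The first $n$ terms give $G_n$ exactly, so the series converges for every nonreal $z$. The divisions are legitimate because the polynomials $x_n$ have only real zeros, as we show next.

## IV. Bloch modes and the transfer matrix method

Let $A_n$ be the transfer matrix of (1) from $(u_1,u_0)$ to $(u_{2^n+1},u_{2^n})$, and let $c_n$ be its lower left entry. The first two blocks of length $2^n$ differ only in their last mass, so

$$A_{n+1}=\begin{pmatrix}1&(-1)^nd_0\\0&1\end{pmatrix}A_n^2. \tag{8}$$

Induction gives $\mathrm{tr}A_n=x_n$, $c_n=x_0x_1\cdots x_{n-1}$ and $d_n=(-1)^nd_0c_n$.

Also $c_n=\det(K-zM)$ for the clamped chain. Its zeros are the eigenvalues of a finite Jacobi matrix, so they are real and simple. Every point of $\Sigma$ is a limit of such zeros, because the mass pattern under a finitely supported approximate eigenvector occurs inside a long clamped chain.

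Let $\mathcal Z$ consist of $z=0$ and the zeros of all the $x_n$. For $z\in\mathcal Z$, Eq. (6) gives $(x_n,d_n)=(2,0)$ for large $n$. For $z\notin\mathcal Z$, no $x_n$ or $d_n$ vanishes.

If $x_k=0$, then $A_k^2=-1$, and the solution with $u_0=0$ satisfies $u_{j+2^{k+1}}=-u_j$. These are the standing waves of Refs. [5–7]. Their Fourier components lie at odd multiples of $\pi/2^{k+1}$, the peak positions found in Ref. [7]. These waves, and the uniform translation at $z=0$, give Bloch modes $e^{-iqp}u_p$ at every dyadic $q$.

The complete answer is expressed through

$$e_n=\frac{x_n(z)-X_n}{x_n(z)+X_n}.$$

**(A)** *For real $q$ and $z$, a Bloch mode exists at $(q,z)$ if and only if $e_n$ is defined for all large $n$ and*

$$\sum_{n\ \mathrm{large}}e_n^2<\infty. \tag{9}$$

*When it exists, $q$ is dyadic if and only if $z\in\mathcal Z$. For $z\notin\mathcal Z$ the mode is unique up to a factor, and it gives a sharp peak if and only if $x_n+X_n\ne0$ for every $n\ge0$.*

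The proof combines Gordon's three-block identity [12], applied to the PD chain by Damanik [13], with a martingale argument. Square-summability criteria obtained from martingales are familiar for the eigenvalues of linearly recurrent dynamical systems [14].

We begin with a constraint on any Bloch mode $f$. Let $\Omega_n$ be the set of $p$ whose residue modulo $2^{n+3}$ lies in $[3\cdot2^n,4\cdot2^n)$. For such $p$ the blocks $(p-2^n,p]$ and $(p,p+2^n]$ carry the same masses, because the multiples of $2^n$ in them have $\nu=n$ and $\nu=n+2$. Their common transfer matrix is conjugate to $A_n$. The Cayley–Hamilton theorem gives

$$e^{iQ_n}f(p+2^n)+e^{-iQ_n}f(p-2^n)=x_nf(p),\qquad p\in\Omega_n.$$

Apply $E_{n+3}$ and write $E_{n+3}f=E_nf+h_n$. Since $E_nf$ has period $2^n$, we obtain

$$|x_n-X_n|\,\big(8^{-1/2}\|E_nf\|-\|h_n\|\big)\le4\|h_n\|.$$

Orthogonality gives $\sum\|h_n\|^2\le3\|f\|^2$, and so

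$$\sum_n(x_n-X_n)^2<\infty. \tag{10}$$

Both (9) and (10) imply $x_n-X_n\to0$, so suppose this limit holds. If $z\in\mathcal Z$, then $X_n\to2$ and $q$ is dyadic. If $q$ is dyadic, then $x_n\to2$. In that case (6) gives both $d_n\to0$ and, eventually, $|d_{n+1}|\ge|d_n|$, so that $z\in\mathcal Z$. When $q$ is dyadic and $z\in\mathcal Z$, a mode exists and $e_n=0$ eventually. It therefore remains to treat nondyadic $q$ and $z\notin\mathcal Z$.

Since $c_n\ne0$, Eq. (1) has a unique solution $\phi_j$ on $0\le j\le2^n$ with $\phi_0=1$ and $\phi_{2^n}=0$. The interior masses form a palindrome, so $\chi_j=\phi_{2^n-j}$ is also a solution. Put

$$\kappa_n=\frac{\sum'\phi_j\chi_j}{\sum'\phi_j^2},\qquad\psi_n(j)=e^{-iqj}\big(\phi_j+e^{iQ_n}\chi_j\big),$$

where the prime gives weight $1/2$ to the two end points. The Schwarz inequality gives $|\kappa_n|<1$. Moreover, $\psi_n$ defines the unique function of period $2^n$ which equals 1 on $2^n\mathbb Z_2$ and solves (5) elsewhere.

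By (8) we have $x_nu_{2^n}=u_0+u_{2^{n+1}}$, and hence $\psi_{n+1}(2^n)=X_n/x_n$. Comparing boundary values on $0\le j\le2^n$ gives

$$E_n\psi_{n+1}=\frac{x_n+X_n}{2x_n}\,\psi_n,\qquad\psi_{n+1}-E_n\psi_{n+1}=\frac{x_n-X_n}{2x_n}\,e^{-iqj}\big(\phi_j-e^{iQ_n}\chi_j\big). \tag{11}$$

The two parts are orthogonal, and the second changes sign under translation by $2^n$. Consequently

$$\|\psi_{n+1}\|^2=(1+b_n)\|E_n\psi_{n+1}\|^2,\qquad b_n=e_n^2\,\frac{2-\kappa_nX_n}{2+\kappa_nX_n}, \tag{12}$$

whenever $e_n$ is defined.

If $f$ is a Bloch mode, then $E_nf$ solves (5) outside $2^n\mathbb Z_2$. Thus

$$E_nf=\mu_n\psi_n,\qquad\mu_n=\frac{x_n+X_n}{2x_n}\,\mu_{n+1}. \tag{13}$$

For large $n$ we have $\mu_n\ne0$, so $e_n$ is defined, and (12) forces $\sum b_n<\infty$.

Conversely, suppose that $\sum b_n<\infty$, and choose a nonzero sequence $\mu_n$ obeying the recursion in (13). Then $\mu_n\psi_n$ has orthogonal increments and bounded norm. It converges to a nonzero function which solves (5) outside every $2^n\mathbb Z_2$, and hence almost everywhere. Equation (13) also proves uniqueness. Since $\langle f\rangle=\mu_0$, it proves the last assertion of (A) as well.

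We must still show that $\sum b_n<\infty$ is equivalent to (9). From $|\kappa_n|<1$,

$$\frac{4-X_n^2}{16}\,e_n^2\le b_n\le\frac{16\,e_n^2}{4-X_n^2}. \tag{14}$$

If a mode exists, the left inequality controls the terms of (9) with $|X_n|\le1$, and (10) controls the others. So (9) is necessary.

For sufficiency we introduce variables which will also be needed in Section V:

$$s_n=\frac{x_n-X_n}{d_n},\qquad w_n=s_n+\frac13,\qquad\eta_n=1-\frac{X_n}{x_n}=\frac{s_nd_n}{x_n}.$$

Equations (3) and (6) give the exact relations

$$s_{n+1}=-(2-\eta_n)s_n-1,\qquad w_{n+1}=-2w_n+\eta_ns_n. \tag{15}$$

Assume (9). Then $\eta_n=2e_n/(1+e_n)$ is square summable. Since $\prod_{k<n}X_k=\sin Q_n/\sin q$ and $x_k/X_k\to1$, we have $|d_n|=|\sin Q_n|\,e^{o(n)}$. Hence $|w_N|\le e^{o(N)}$ along the infinitely many $N$ with $|\sin Q_N|\ge1/2$.

For large $n$, Eq. (15) gives $|w_n|\le\frac23(|w_{n+1}|+|\eta_n|)$. Iterating up to such an $N$ and letting $N\to\infty$ yields $|w_n|\le\sum_{k\ge0}(2/3)^{k+1}|\eta_{n+k}|$. Therefore

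$$w_n\to0,\qquad x_n-X_n=-\tfrac13d_n\,[1+o(1)]. \tag{16}$$

Now set $\tau_n=|d_n|/(4-X_n^2)$, so that $\tau_{n+1}=\tau_n|x_n|/X_n^2$. Here and below, $C$ denotes a constant independent of the level. For large $n$, Eqs. (14) and (16) leave two cases:

- If $|X_n|\ge3/2$, then $\tau_{n+1}\le\frac34\tau_n$ and $b_n\le C\tau_n^2$.
- If $|X_n|<3/2$, then $\tau_{n+1}\le C|d_n/X_n|\le C|e_n|$ and $b_n\le Ce_n^2$.

In both cases $\tau_{n+1}\le\frac34\tau_n+C|e_n|$. Thus $\tau_n$ is square summable and $\sum b_n<\infty$. This completes the proof of (A).

The construction also gives the weight of a peak with $z\notin\mathcal Z$. With $\mu_0=1$,

$$\frac1{\sigma_q(\{z\})}=\lim_{n\to\infty}\mu_n^2\big\langle m|\psi_n|^2\big\rangle=m_{\rm eff}\prod_{n\ge0}(1+b_n),$$

where $m_{\rm eff}=\langle m|f|^2\rangle/\|f\|^2$ lies between $m_A$ and $m_B$.

## V. Results and discussions

We first describe the dispersion relation of the nondyadic modes, and then decide when they exist.

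**(B)** *Every Bloch mode with nondyadic $q$ carries a nonzero current. The pairs $(q,z)$ of all such modes form a countable union of graphs of bi-Lipschitz functions defined on subsets of the $q$ axis. For almost every $q$, the measure $\sigma_q$ is purely singular continuous.*

By (5), the current $J(p)=\mathrm{Im}[\overline{f(p)}\,e^{iq}f(p+1)]$ is invariant under translation, and so it is a constant $J$. The vector $F(p)=(e^{iq}f(p+1),f(p))^T$ is mapped to $e^{iq}F(p+1)$ by a real invertible matrix. In particular, it is nonzero almost everywhere.

If $J=0$, then $F(p)$ is a phase times a real vector. The function $g=F^TF/|F|^2$ then has modulus one and obeys $g(p)=e^{2iq}g(p+1)$. This makes $q$ dyadic, so $J\ne0$.

Normalize the modes by $\langle m|f|^2\rangle=1$. Any two of them satisfy

$$(z-z')\,(f',mf)=\big(f',(K_q-K_{q'})f\big),$$

and $(f,\partial_qK_qf)=2J$. Take two triples $(q,z,f)$ and $(q',z',f')$ sufficiently close in $\mathbb R^2\times L^2$ to a given triple with current $J$. Then

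$$|J|\,|q-q'|\le|z-z'|\le4|J|\,|q-q'|.$$

The space $\mathbb R^2\times L^2$ is separable, so countably many such neighbourhoods cover all the triples. This proves the second assertion.

It follows that, for any set of nondyadic Bloch pairs, the projections on the two axes have the same Hausdorff dimension, and one has measure zero exactly when the other does. All the frequencies lie in the null set $\Sigma$. Hence almost no $q$ has a Bloch mode, and (B) follows.

The exceptional wave vectors are selected by the quantities

$$\rho(q)=\inf_{n\ge0}|\sin Q_n|,\qquad\Lambda_N(q)=\sum_{n=0}^{N-1}(-1)^n\cot Q_n.$$

We call $q$ *drifting* if $\rho(q)>0$ and, for some $\zeta\in(1/2,1)$, we have $|\Lambda_N|\ge N^\zeta$ for all large $N$.

**(C)** *Let $m_A\ne m_B$ be arbitrary. If $q$ is drifting, the sharp peaks at $q$ are dense in $\Sigma$. If $\rho(q)>0$ and $\Lambda_N=O(N^{1/2})$, there is no sharp peak at $q$.*

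Suppose that $\rho=\rho(q)>0$. By (3), $|X_n|\ge\rho$, so $\tan Q_n$ and $\cot Q_n$ are bounded. The inverse coupling

$$Y_n=\frac{2(-1)^n\sin Q_n}{d_n}$$

obeys $Y_{n+1}=(1-\eta_n)Y_n$. Equivalently,

$$Y_{n+1}-Y_n=(-1)^n\big(\tfrac13-w_n+s_n\eta_n\big)\tan Q_n.$$

The identity $\tan t=\cot t-2\cot2t$ gives $\sum_{n<N}(-1)^n\tan Q_n=3\Lambda_N+O(1)$.

Suppose that $|w_n|\le1/4$ and $x_nd_n\ne0$ for $n_1\le n\le N$. Summing the inequality $2|w_n|\le|w_{n+1}|+|\eta_n|$, which follows from (15), shows that $\sum|w_n|\le\frac12+\sum|\eta_n|$ on this range. We arrive at the flow estimate

$$\big|Y_{N+1}-Y_{n_1}-(\Lambda_{N+1}-\Lambda_{n_1})\big|\le C+C\sum_{n=n_1}^N|\eta_n|, \tag{17}$$

with $C$ depending only on $\rho$.

The second half of (C) follows quickly. For a Bloch mode, $\eta_n$ is square summable, and (16) makes (17) applicable. If $\Lambda_N=O(N^{1/2})$, the Schwarz inequality gives $Y_N=O(N^{1/2})$. But then $|\eta_n|=2|s_n\sin Q_n|/|x_nY_n|$ is bounded below by a multiple of $n^{-1/2}$, which is a contradiction.

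For the first half of (C), let $q$ be drifting and let $z_0$ be a zero of some $x_k$. It suffices to find sharp peaks arbitrarily close to $z_0$. We do so in four steps: we choose a starting level, make the contrast small there, select a frequency whose orbit follows $X_n$ for ever, and check that the weight is nonzero.

*Choice of the starting level.* Put $n_0=k+2$ and $\varsigma=(-1)^{n_0+1}$. The increments of $\Lambda_N$ are bounded, so its sign is eventually constant. Replacing $q$ by $-q$ reverses this sign and leaves (7) unchanged. We may therefore assume that $\varsigma\Lambda_N\ge N^\zeta$ for large $N$.

The binary expansion of $q/2\pi$ contains the pair $10$ infinitely often. So there are arbitrarily large $n_1=n_0+l$ for which, modulo $2\pi$,

$$Q_{n_1-1}=\pi+\Theta_*/2,\qquad Q_{n_1}=\Theta_*\in[\rho,\pi-\rho]. \tag{18}$$

All limits below are taken along these values of $l$.

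*Small contrast near $z_0$.* That the traces resemble cosines after rescaling was remarked in Ref. [8]. We need the following quantitative form. The variable $\xi_n=x_n+d_n/3$ satisfies

$$\xi_{n+1}=\xi_n^2-2-d_n^2/9,\qquad w_n=(\xi_n-X_n)/d_n. \tag{19}$$

The polynomial $D=d_{k+1}=\pm d_0c_{k+1}$ has a simple zero at $z_0$, and $x_k=O(D)$ there. Two steps of (6) give

$$d_{n_0}=2D+O(D^2),\qquad\xi_{n_0}=2+\tfrac83D+O(D^2).$$

We can thus parametrize one side of $z_0$ by $\xi_{n_0}=2\cos\theta$ with small $\theta>0$, and then $d_{n_0}=-\frac34\theta^2[1+o(1)]$.

Let $U$ be the interval of $z$ on which $\Theta=2^l\theta$ satisfies $|\Theta-\Theta_*|\le\rho/2$. It excludes $z_0$ and shrinks to it as $l\to\infty$. Write $\Delta_i=\xi_{n_0+i}-2\cos2^i\theta$, so that $\Delta_0=0$. While $|\Delta_i|$ and $|d_{n_0+i}|$ are at most $1/2$, Eqs. (6) and (19) give

$$|d_{n_0+i+1}|\le3|d_{n_0+i}|,\qquad|\Delta_{i+1}|\le5|\Delta_i|+d_{n_0+i}^2.$$

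For large $l$ we have $|d_{n_0}|\le\pi^24^{-l}$ on $U$, and induction yields

$$|d_{n_0+i}|\le\pi^23^i4^{-l},\qquad|\Delta_i|\le\pi^49^i16^{-l}\qquad(0\le i\le l). \tag{20}$$

For $i<l$ the angle $2^i\theta$ is at most $\pi/2-\rho/4$, so $x_{n_0+i}>0$. Hence $d_{n_1}$ has the sign $(-1)^{l+1}$, and throughout $U$

$$Y_*:=\varsigma Y_{n_1}\ge2\rho\pi^{-2}(4/3)^l.$$

At the two ends of $U$, the difference $\xi_{n_1}-X_{n_1}$ has opposite signs and stays bounded away from zero as $l\to\infty$. Since $d_{n_1}\to0$, the range of $w_{n_1}$ on $U$ contains $[-1/4,1/4]$.

*Selection of the frequency.* We claim the following for large $l$ and $z\in U$. If $|w_n|\le1/4$ for $n_1\le n\le N$, then

$$\varsigma Y_n\ge\tfrac12\big(Y_*+n^\zeta\big)\qquad(n_1\le n\le N+1). \tag{21}$$

This holds at $n=n_1$ because $Y_*$ is exponentially large in $l$. Assume it up to $n=N$. Since $|x_n-X_n|\le|d_n|$, we have on this range

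$$|d_n|\le\frac4{Y_*+n^\zeta},\qquad|x_n|\ge\frac\rho2,\qquad|\eta_n|\le\frac{8}{\rho\,(Y_*+n^\zeta)}. \tag{22}$$

In particular $d_{N+1}\ne0$, and (17) gives

$$\varsigma Y_{N+1}\ge Y_*+(N+1)^\zeta-Cn_1-C(N+1)^{1-\zeta}.$$

For large $l$ we have $Cn_1\le Y_*/2$. Because $\zeta>1/2$, we also have $C(N+1)^{1-\zeta}\le(N+1)^\zeta/2$ for all $N\ge n_1$. This proves (21).

Now let $U_N\subset U$ be a closed interval on which $|w_n|\le1/4$ for $n_1\le n\le N$, and which $w_N$ maps onto $[-1/4,1/4]$. Such an interval exists for $N=n_1$. By (15) and (22), $w_{N+1}$ is continuous on $U_N$ and differs from $-2w_N$ by less than $1/4$. Its range therefore contains $[-1/4,1/4]$, and we can choose $U_{N+1}\subset U_N$ with the same properties.

Take $z$ in the intersection of these intervals. Then (22) holds for all $n\ge n_1$, so $z\notin\mathcal Z$ and $e_n=O(n^{-\zeta})$. By (A), there is a Bloch mode at $(q,z)$.

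*The weight is nonzero.* We check that $x_n+X_n\ne0$ at every level, provided $l$ is large.

- For $n\ge n_1$, this follows from (22) and $|X_n|\ge\rho$.
- For $n=n_1-1$, a zero would give $w_{n_1}=-2/3$ by (15), which is excluded.
- For $n<n_0$, we have finitely many nonconstant polynomials in $z$. They do not vanish in a punctured neighbourhood of $z_0$.

There remain the levels $n_0\le n\le n_1-2$. Put $h=n_1-n$ and $X_n^*=2\cos(2^{n-n_1}\Theta_*)$. Since $|w_{n_1}|\le1/4$, Eq. (20) implies $\Theta-\Theta_*\to0$. Hence $x_n-X_n^*\to0$ uniformly on these levels, and it is enough to bound $|X_n+X_n^*|$ below by a positive constant depending only on $\rho$.

For large $h$ we use $X_n+X_n^*\ge\rho^2-\pi^24^{-h}$. For the remaining $h$ we use

$$X_{n_1-1}-X^*_{n_1-1}=(X_n-X_n^*)\prod_{i=n}^{n_1-2}(X_i+X_i^*).$$

By (18), the left side has modulus $2|X_{n_1-1}|\ge2\rho$. Each of the $h$ factors on the right has modulus at most 4, so $|X_n+X_n^*|\ge2\rho\,4^{1-h}$. The proof of (C) is complete.

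Statement (C) decides every nondyadic $q$ for which $q/\pi$ is rational. The terms of $\Lambda_N$ are then eventually periodic, so $\Lambda_N$ either grows linearly or stays bounded. At $q=2\pi/3$ every term equals $-1/\sqrt3$, and the sharp peaks are dense in $\Sigma$. (The exceptional role of thirds is already visible in the gap labelling of this chain [3,4,8].) At $q=2\pi/5$ the terms change sign after two steps, and at $q=2\pi/7$ after three. At these two wave vectors the response is purely singular continuous.

We now come to the size of the set of peaks.

**(D)** *For any $m_A\ne m_B$, the wave vectors which carry sharp peaks have Hausdorff dimension one in every interval. The values of $z$ at which sharp peaks occur have Hausdorff dimension one in every open interval meeting $\Sigma$. Both sets have zero Lebesgue measure.*

Fix a large even integer $R$. Consider the numbers $q/\pi\in(0,1)$ whose binary expansions are concatenations of blocks of the following form: first $2R$ zeros, then $R$ groups each consisting of $10$ followed by $R-2$ arbitrary digits, and finally $01$. Runs of equal digits are bounded, so $\rho(q)>0$. The block length $R^2+2R+2$ is even, so the first term which each block contributes to $\Lambda_N$ carries a plus sign.

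At the start of a block, $Q_n$ lies in $(0,\pi4^{-R}]$ modulo $\pi$. The first $2R$ terms of the block combine in pairs into $\cot t-\cot2t=1/\sin2t>0$, and the first pair contributes at least $4^R/2\pi$.

For each of the other $R^2+2$ terms, both digits occur among the next $R+1$ places. Such a term therefore has modulus at most $2^R$. Each block thus contributes at least

$$\frac{4^R}{2\pi}-(R^2+2)\,2^R\ge1.$$

So $\Lambda_N$ grows linearly, and all these $q$ are drifting.

They form a self-similar set without overlaps, of dimension $R(R-2)/(R^2+2R+2)$. This tends to one as $R\to\infty$. Adding a dyadic number to $q$ changes only finitely many $Q_n$ modulo $2\pi$, so the drifting wave vectors have dimension one in every interval. By (C), all of them carry sharp peaks.

Let $V$ be an open interval meeting $\Sigma$, and consider the sharp peaks $(q,z)$ with $q$ drifting and $z\in V$. By (C), their projection on the $q$ axis is the whole drifting set. By (B), their projection on the $z$ axis has dimension one as well. The statements on measure follow from (B) and from the vanishing measure of $\Sigma$. This proves (D).

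The electronic problem $u_{j+1}+u_{j-1}+\lambda V_ju_j=Eu_j$, with $V_j=(-1)^{\nu(j)}$, also has the form (1). It corresponds to $x_0=E-\lambda$ and $d_0=2\lambda$, with all mass weights replaced by 1. Beyond the form (1), our arguments used only self-adjointness, the reality and simplicity of the zeros of $c_n$, the nonvanishing of $d_0$ at these zeros, and the zero measure of the spectrum. All of these hold for $\lambda\ne0$, the last by Ref. [4]. The one change is that $\mathcal Z$ now consists of the zeros of the $x_n$ alone. We thus obtain the following statement.

**(E)** *Statements (A)–(D) hold for the momentum-resolved spectral function of the PD tight-binding Hamiltonian at every $\lambda\ne0$. In particular, its spectrum has Hausdorff dimension one in every open interval which meets it.*

Finally we turn to the general model of Ref. [7]. The bond between sites $j-1$ and $j$ is of type $L$ for even $\nu(j)$ and of type $S$ for odd $\nu(j)$. The bonds have lengths $a_L,a_S$ and spring constants $k_L,k_S$. The masses between the bond pairs $LL$, $LS$ and $SL$ are $m_\alpha$, $m_\beta$ and $m_\gamma$. The RSRG invariant of Refs. [6,7] is

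$$I(z)=\frac{[k_L-k_S-(m_\alpha-m_\beta)z]\,[k_L-k_S-(m_\alpha-m_\gamma)z]-(k_L-k_S)^2}{2k_Lk_S}.$$

Equation (4) holds as before, with the factor $e^{iq}$ in $K_q$ replaced by $ke^{iqa}$ on each bond and the diagonal term by the sum of the adjacent spring constants. A sharp peak again requires a Bloch mode.

**(F)** *In the general model, a sharp peak at $(q,z)$ is possible only if*

$$I(z)=1-\cos q(a_L-a_S). \tag{23}$$

Acting on displacement and tension, a spring and a mass have the transfer matrices

$$\mathsf S(k)=\begin{pmatrix}1&1/k\\0&1\end{pmatrix},\qquad\mathsf M(m)=\begin{pmatrix}1&0\\-mz&1\end{pmatrix}.$$

Since $SS$ never occurs, the chain is a PD product of

$$T_L=\mathsf M(\tfrac12m_\alpha)\,\mathsf S(k_L)\,\mathsf M(\tfrac12m_\alpha),\qquad T_S=\mathsf M(m_\gamma-\tfrac12m_\alpha)\,\mathsf S(k_S)\,\mathsf M(m_\beta-\tfrac12m_\alpha).$$

Multiplication gives $\mathrm{tr}(T_ST_L^{-1})=2-2I$.

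Let $x_n,y_n$ now be the traces, and $\ell_n,\ell_n'$ the lengths, of the words obtained from $L$ and $S$ by $n$ substitutions. These words differ only in their last letter. The identity $\mathrm{tr}(BA)+\mathrm{tr}(BA^{-1})=\mathrm{tr}A\,\mathrm{tr}B$ therefore gives

$$x_ny_n-x_{n+1}=2-2I.$$

The derivation of (10) applies with $Q_n$ replaced by $q\ell_n$, and shows that $x_n-2\cos q\ell_n\to0$. Since $y_{n+1}=x_n^2-2$ and $\ell'_{n+1}=2\ell_n$, we also have $y_n-2\cos q\ell'_n\to0$. Using $\ell_{n+1}=\ell_n+\ell_n'$ and $|\ell_n-\ell_n'|=|a_L-a_S|$, we see that $x_ny_n-x_{n+1}$ tends to $2\cos q(a_L-a_S)$. This proves (23).

The polynomial $I$ has degree at most two and vanishes at $z=0$. Unless it vanishes identically, there are at most two sharp peaks at any wave vector. It does vanish identically in the bond model, where the masses are equal. There, sharp peaks are confined to $q(a_L-a_S)\in2\pi\mathbb Z$.

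## VI. Conclusions

We have expressed the dynamic structure factor of the on-site PD chain as the single series (7), and characterized all its Bloch modes by the condition (9). The standing waves behind the peaks of Ref. [7] account exactly for the frequencies which occur at dyadic wave vectors. All other Bloch modes carry current. They arise when the renormalized contrast tends to zero without ever vanishing, and their peaks occupy sets of full Hausdorff dimension in both wave vector and frequency. The phonon and electron spectra consequently have dimension one, however strong the modulation.

Periodicity of $S(q,\omega)$ in $q$ cannot by itself identify such modes, since by (2) every equally spaced chain has period $2\pi$. A $\delta$ peak in frequency does identify an extended mode, and for the PD chain its presence depends on the binary expansion of the wave vector.

Three questions remain open. We have not determined whether a continuous background accompanies the peaks at a drifting wave vector. The arithmetic rule (C) does not cover every irrational $q/\pi$, although the criterion (A) does. Finally, for the general model we have proved only that (23) is necessary.
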